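# Optimal boxes for polynomial progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kravitz, Kuca and Leng proved that a polynomial progression in $\mathbb Z^D$ is controlled, with polynomial losses, by a box norm along many copies of the one-dimensional progressions generated by the leading coefficients of the differences $P_j-P_0$. We replace these by the generalized progressions generated by all the coefficients, which cannot be enlarged further. We also show that each is needed only once: all remaining directions can be taken to be sums of two different ones. The result is new even for $D=1$. It holds for polynomials in any number of variables and for any action of an abelian group.

## 1. Introduction

### Setting

An abelian group $G$ acts on a probability space by measure-preserving maps $T^g$. All functions are complex-valued and bounded by $1$. A *measure* is a finitely supported probability measure on $G$. Put $[N]=\{1,\dots,N\}$, and write $v[N]$ for the law of $nv$ with $n$ uniform in $[N]$.

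Let $\Delta_uf=f\cdot\overline{T^uf}$. For a list of measures $L=(\nu_1,\dots,\nu_s)$, the notation $u\sim L$ means that $u_1,\dots,u_s$ are independent and $u_i$ is the difference of two independent samples from $\nu_i$. For such a tuple put $\Delta_u=\Delta_{u_1}\cdots\Delta_{u_s}$. Define
$$\langle f\rangle_L=\|f\|_L^{2^s}=\mathbb E_{u\sim L}\int\Delta_uf .$$
A superscript $t$ on a list means that each entry is repeated $t$ times.

A *polynomial* is an expression $P(z)=\sum_{|\alpha|\le d}\beta_\alpha z^\alpha$ with $z\in\mathbb Z^k$ and $\beta_\alpha\in G$. Fix an integer $K\ge1$. Unless stated otherwise, variables are averaged over $[K]^k$. The **box of $P$** is
$$\mu_P=\text{the law of }\sum_{\alpha\ne0}n_\alpha\beta_\alpha,\qquad n_\alpha\text{ independent and uniform in }[K^{|\alpha|}].$$
For polynomials $P_0,\dots,P_\ell$ of degree at most $d$, put
$$\Lambda=\mathbb E_z\Big|\int\prod_{j=0}^\ell T^{P_j(z)}f_j\Big| .$$
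The indices play symmetric roles, so it suffices to state estimates for $f_0$.

### Previous results

Take $k=1$ and functions on $[N]^D$, with $\int$ replaced by $N^{-D}\sum_{x\in\mathbb Z^D}$. Let $v_j$ and $d_j$ be the leading coefficient and the degree of $P_j-P_0$. Extending work of Peluse and Prendiville [P, PP], Kravitz, Kuca and Leng [KKL, Theorems 1.1 and 1.6] proved that a normalized count of size at least $\delta$ forces
$$\langle f_0\rangle_{\{v_j[\pm K^{d_j}]\,:\,1\le j\le \ell\}^t}\gg\delta^{O(1)},\qquad t=O_{d,\ell}(1).\tag{1}$$
To our knowledge this is the best general estimate over the integers. More is known for special families, such as distinct degrees [P, KMPWW] and corners [KKL2].

There are three related results in other settings.

* The qualitative ergodic form of (1) is due to Donoso, Ferré Moragues, Koutsogiannis and Sun [DFKS]. Koutsogiannis, Kuca and Sun [KKS, Theorem 1.18] recently proved a qualitative estimate using the groups generated by all coefficients. Their seminorm is the same for every function and involves the differences $P_i-P_j$ for all pairs of indices, so neither estimate contains the other.
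* For $P_j=v_jp_j$ with pairwise independent scalar polynomials $p_j$, control by a Gowers norm in the single direction $v_j$ is known qualitatively [FK] and over $\mathbb F_p$ [K].
* Over $\mathbb F_p$, He and Shao [HS] obtain control along the full coefficient spaces, and an asymptotic count, when the spans of the coordinate polynomials of the $P_j$ form a direct sum.

### New results

**Theorem 1.** Let $k,d\ge1$ and $\ell\ge2$. There are $t,C$ depending only on $k,d,\ell$ such that for every action, every $K\geq 1$, all polynomials $P_0,\dots,P_\ell$ of degree at most $d$ and all functions $f_0,\dots,f_\ell$,
$$\langle f_0\rangle_{\mu_1,\dots,\mu_\ell,\ \{\mu_i*\mu_j\,:\,1\le i<j\le\ell\}^t}\ \ge\ \Lambda^C/C,\qquad\text{where }\mu_j=\mu_{P_j-P_0}.$$

We deduce this from an estimate for arbitrary subproducts, which also covers $\ell=1$.

**Theorem 2.** Let $k,d,\ell\ge1$. There are $t,C$ depending only on $k,d,\ell$ such that for every partition $\{0,\dots,\ell\}=A\sqcup B$ into nonempty sets and every $\Omega\subseteq[K]^k$,
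$$\mathbb E_z1_\Omega(z)\Big\langle\prod_{j\in B}T^{P_j(z)}f_j\Big\rangle_{\{\mu_{P_i-P_j}\,:\,i\in A,\,j\in B\}^t}\ \ge\ \frac1C\Big(\mathbb E_z1_\Omega(z)\Big|\int\prod_{j=0}^\ell T^{P_j(z)}f_j\Big|\Big)^C .$$

**Corollary 3.** Let $G=\mathbb Z^D$, let the $f_j$ be supported on $[N]^D$, and suppose that all coefficients satisfy $|\beta_{j\alpha}|_\infty K^{|\alpha|}\le\kappa N$. Then Theorems 1 and 2 hold with $\int$ replaced by $N^{-D}\sum_x$. The multiplicity $t$ and the exponent are unchanged. The constant factor also depends on $D$ and $\kappa$.

The size condition holds under the hypotheses of [KKL]. Discarding all but one leading coefficient from each box recovers (1), by Lemma 7(b),(c) below. Two examples show the gain.

* Take $x,\ x+z^2,\ x+2z^2,\ x+2z^2+z$ in $[N]$. In [KKL, Example 1.2], $f_3$ is controlled only by the local norm $U^t([\pm N^{1/2}])$, and the authors note that this detects no global structure. Theorem 1 gives control by $\|f_3\|_{[\pm N^{1/2}],\,[\pm N]^{s}}$ with $s=O(1)$. Only one direction is short.
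* Take $x,\ x+(z,z^2,0),\ x+(z,0,z^2)$. Estimate (1) sees only $e_2$ and $e_3$. Theorem 1 uses the rectangles $e_1[K]*e_2[K^2]$ and $e_1[K]*e_3[K^2]$ once each, and three-dimensional boxes otherwise. In particular, $f_0$ has a large Gowers norm along $e_1[K]$.

We also obtain the theorem of [FK, K] with polynomial bounds at finite scales. As in Corollary 3, it applies to functions on $[N]^D$.

**Corollary 4.** Let $k=1$, $\ell\geq2$, $P_0=0$ and $P_j=v_jp_j$, where $v_j\in G$ and the $p_j\in\mathbb Z[z]$ are pairwise linearly independent with $p_j(0)=0$. Fix $i\geq1$, and let $e\ge1$ be the least degree of a nonzero polynomial $ap_i+bp_j$ with $j\ne i$. Then
$$\langle f_i\rangle_{(v_i[K^e])^s}\ge c\Lambda^C,$$
where $s,C$ depend only on $d,\ell$, and $c>0$ depends only on the $p_j$.

The next statement refines both [DFKS] and [KKS, Theorem 1.18].

**Corollary 5.** Let $G=\mathbb Z^D$ and $\ell\geq2$, and let $V_j$ be the group generated by the nonconstant coefficients of $P_j-P_0$. If Host's box seminorm [H] of $f_0$ along $V_1,\dots,V_\ell,\{V_i+V_j:i<j\}^t$ vanishes, then $\Lambda\to0$ as $K\to\infty$, uniformly in $f_1,\dots,f_\ell$.

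The boxes $\mu_j$ are optimal for every polynomial family, and the additional entries in Theorem 1 cannot in general be dropped.

**Proposition 6.**

(i) Let $G$ be countable and fix $K$, the polynomials and $j\geq1$. Let $\beta_\alpha$ be the coefficients of $P_j-P_0$, and put $S=\{\sum_{\alpha\ne0}n_\alpha\beta_\alpha:|n_\alpha|\le K^{|\alpha|}\}$. There are an action and functions with $\Lambda\gg_{k,d}1$ such that, for every list,
$$\langle f_0\rangle_{\nu_1,\dots,\nu_s}\le2^s\max_i\sup_{g\in G}\nu_i(g+S+S).$$

(ii) For $k=1$ and $\ell=2$, Theorem 1 requires $t\ge d-1$.

By (i), every controlling list of bounded length has, for each $j$, an entry that gives mass $\gg1$ to a translate of a bounded dilate of the box $\mu_j$. We do not determine the best $t$. Our upper bound comes from PET induction and is very large.

### Method

We use Bergelson's PET induction [B], concatenation [TZ, PP, K], and replacement by dual functions [PP]. The idea of improving a norm one direction at a time comes from seminorm smoothing [FK].

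There are two further ingredients. In Section 5 we run PET modulo an arbitrary graded sublattice and induct on its rank, which removes the need to track coefficients. In Section 6 an extra Cauchy–Schwarz step separates the parameter in the directions from the parameter in the function. This lets us undo the PET steps one at a time.

## 2. Box norms

In each proof, $\delta$ denotes the quantity in the hypothesis. *Large* means at least $c\delta^C$, where $c>0$ and $C\ge1$ depend only on the permitted parameters. To *replace* an entry of a list means to change it so that the box norm stays large. By Jensen's inequality, a bound $y\ge cx^C$ between nonnegative quantities can be averaged. We therefore apply such bounds inside averages without comment.

Write $T^\mu f=\sum_g\mu(g)T^gf$. We use the following standard facts for nonempty lists.

* $\|\cdot\|_L$ is a seminorm, so $\langle\cdot\rangle_L$ is convex, and $0\le\langle f\rangle_L\le1$.
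* $\langle f\rangle_L$ is unchanged by translating or conjugating $f$, and by permuting, translating or reflecting entries of $L$.
* $\langle f\rangle_{L,L'}=\mathbb E_{u\sim L}\langle\Delta_uf\rangle_{L'}$ and $\langle f\rangle_\mu=\|T^\mu f\|_2^2\ge|\int f|^2$.

An *$L$-dual* is a function
$$\mathcal D=\mathbb E_{u\sim L}\prod_{\omega\in\{0,1\}^{|L|}\setminus\{0\}}T^{\omega\cdot u}g_\omega,\qquad |g_\omega|\le1.$$
Translates and conjugates of $L$-duals are $L$-duals. The product of an $L$-dual and an $L'$-dual is an $(L,L')$-dual: put the function $1$ at the unused vertices.

**Lemma 7.** Let $L$ be nonempty.

(a) Every $L$-dual satisfies $|\int f\mathcal D|\le\|f\|_L$, and some $L$-dual satisfies $\int f\mathcal D=\langle f\rangle_L$.

(b) $\langle f\rangle_{L,\mu}\ge\langle f\rangle_L^2$ and $\langle f\rangle_{L,\mu*\nu}\le\langle f\rangle_{L,\mu}$.

(c) If $\mu\le\kappa\nu$ pointwise, then $\langle f\rangle_{L,\mu}\le\kappa^2\langle f\rangle_{L,\nu}$.

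(d) Let $\mu=\beta_1[N_1]*\dots*\beta_r[N_r]$ and $\kappa\in\mathbb N$. If $\nu$ is supported on a translate of $\{\sum n_i\beta_i:|n_i|\le\kappa N_i\}$, then
$$\langle f\rangle_{L,\mu}\le(2\kappa+1)^{2r}\langle f\rangle_{L,\nu}.$$

*Proof.* Part (a) follows from the Gowers–Cauchy–Schwarz inequality and the definition. Part (b) follows from $\langle f\rangle_{L,\mu}=\mathbb E_{u\sim L}\|T^\mu\Delta_uf\|_2^2$. Part (c) holds because
$$\langle f\rangle_{L,\mu}=\sum_{g,g'}\mu(g)\mu(g')\langle\Delta_{g-g'}f\rangle_L$$
has nonnegative terms.

For (d), assume that the translate is trivial. Let $\mu'$ be the law of $\sum n_i\beta_i$ with $n_i$ uniform in $[1-\kappa N_i,(\kappa+1)N_i]$. For each $g$ in the support of $\nu$, the measure $\mu$ is at most $(2\kappa+1)^r$ times the translate of $\mu'$ by $g$. Hence $\mu\le(2\kappa+1)^r\,\nu*\mu'$. Apply (c) and (b). ∎

By (b), we may always add boundedly many entries to a list. In particular, we may equalize multiplicities and assume that a list has at least two entries.

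Let $\rho_P$ be the law of $P(z)$ for $z$ uniform in $[K]^k$. By (d), an entry $\mu_P$ can be replaced by $\rho_P$.

## 3. Concatenation

The following extends [KKL, Theorem 1.10] beyond multilinear directions.

**Proposition 8.**

(i) Let $R_1,\dots,R_s$ be polynomials of degree at most $d$ in $(m,h)\in\mathbb Z^k\times\mathbb Z^r$, where $r\geq0$. Put $R_i^\circ(m,h)=R_i(m,h)-R_i(0,h)$, a polynomial in $k+r$ variables. If
$$\mathbb E_{h\in[K]^r}\langle f\rangle_{\rho_{R_1(\cdot,h)},\dots,\rho_{R_s(\cdot,h)}}\ge\delta,$$
then $\langle f\rangle_{\{\mu_{R_i^\circ}:\,i\le s\}^t}$ is large. Here $t$ and the constants depend only on $k,r,d,s$.

(ii) If $L$ is nonempty and $\langle f\rangle_{L,\rho_P}\ge\delta$, then $\langle f\rangle_{L,\mu_P}$ is large, with constants depending only on $k,d$.

We use Weyl's inequality in the following standard form. It is the circle case of [GT, Theorem 8.6] with equal side lengths.

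> If a real polynomial $\sum_{|\alpha|\le d}\xi_\alpha x^\alpha$ satisfies $|\mathbb E_{x\in[K]^n}e^{2\pi i\sum\xi_\alpha x^\alpha}|\ge\eta>0$, then there is a positive integer $q\le C\eta^{-C}$ with $\|q\xi_\alpha\|_{\mathbb R/\mathbb Z}\le C\eta^{-C}K^{-|\alpha|}$ for all $\alpha\ne0$. Here $C=C(n,d)$.

*Proof of Proposition 8.* Steps 1 and 2 are Kuca's argument [K]; see also [KKL, §6]. Let $\theta$ be a random variable with finite range, and let $\theta',\theta_1,\theta_2,\dots$ be independent copies.

*Step 1.* Let $L_\theta$ have fixed length, possibly zero, and suppose that $\mathbb E_\theta\langle f\rangle_{L_\theta,\mu_\theta}\ge\delta$. We claim that
$$\mathbb E_{\theta,\theta'}\langle f\rangle_{L_\theta,L_{\theta'},\mu_\theta*\mu_{\theta'}}\quad\text{is large.}\tag{2}$$
Write $\langle f\rangle_{L_\theta,\mu_\theta}=\mathbb E_{v\sim(\mu_\theta)}\int f\,\overline{T^vf}\,\mathcal D_{\theta,v}$ with $L_\theta$-duals $\mathcal D_{\theta,v}$. Cauchy–Schwarz gives
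$$\delta^2\le\mathbb E_{\theta,\theta'}\mathbb E_{v,v'}\int T^{v'}f\,\overline{T^vf}\,\mathcal D_{\theta,v}\overline{\mathcal D_{\theta',v'}}.$$
Here $v-v'\sim(\mu_\theta*\mu_{\theta'})$. If $L_\theta$ is empty, this is (2). Otherwise Lemma 7(a) shows that $\mathbb E\langle\Delta_{v-v'}f\rangle_{L_\theta,L_{\theta'}}$ is large, which is (2).

*Step 2.* Suppose that $f$ has large expected box norm along a list of *active* entries $\mu_{1,\theta},\dots,\mu_{s,\theta}$ and *passive* entries $\nu_{1,\theta},\dots,\nu_{p,\theta}$. We claim that the same holds for a list whose entries all have the form
$$\nu_{j,\theta_a}\qquad\text{or}\qquad\mu_{i,\theta_a}*\mu_{i,\theta_b}\quad(a\ne b).$$
The pattern of indices and the constants depend only on $s,p$.

Induct on $s$, for all $p$ at once. The case $s=0$ is trivial. For $s\geq1$, apply (2) to $\mu_{s,\theta}$. Fix $\theta'$, and sample $u$ from the entries that depend only on $\theta'$. Apply the induction hypothesis in $\theta$ to $\Delta_uf$. The active entries are $\mu_{i,\theta}$ with $i<s$, and the passive entries are the $\nu_{j,\theta}$ and $\mu_{s,\theta}*\mu_{s,\theta'}$.

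After averaging over $u$ and $\theta'$, the only entries not of the required form are the $s-1$ entries $\mu_{i,\theta'}$ with $i<s$. Fix the other copies of $\theta$ and apply the induction hypothesis in $\theta'$, with these entries active and all others passive. This proves the claim.

Apply the claim repeatedly to the hypothesis of (i), with all entries active. For any fixed power of two $n$, we obtain a large expected box norm along a bounded list of entries
$$\rho_{R_i(\cdot,h_1)}*\dots*\rho_{R_i(\cdot,h_n)}.\tag{3}$$
Within each entry, $h_1,\dots,h_n$ are independent and uniform in $[K]^r$.

*Step 3.* Let $I=\{(\alpha,\gamma):\alpha\ne0,\ |\alpha|+|\gamma|\le d\}$, and write $|\iota|=|\alpha|+|\gamma|$ for $\iota=(\alpha,\gamma)$. Put
$$\Phi(m,h)=(m^\alpha h^\gamma)_{(\alpha,\gamma)\in I},\qquad \Pi=\prod_{\iota\in I}[nK^{|\iota|}],\qquad\sigma=\sum_{\iota\in I}|\iota|.$$
There are homomorphisms $\pi_i:\mathbb Z^I\to G$ with $R_i^\circ=\pi_i\circ\Phi$. Given $h_1,\dots,h_n$, let $\lambda$ be the law of $\sum_{a\le n}\Phi(m_a,h_a)$ with independent uniform $m_a$. It is supported on $\Pi$, and (3) is a translate of its image under $\pi_i$. Parseval's identity gives
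$$\mathbb E\|\lambda\|_{\ell^2}^2=\int_{(\mathbb R/\mathbb Z)^I}S(\xi)^n\,d\xi,\qquad S(\xi)=\mathbb E_{h}\big|\mathbb E_me^{2\pi i\xi\cdot\Phi(m,h)}\big|^2 .$$
On expanding the square, $S(\xi)$ becomes a Weyl sum in $(m,m',h)$ that has every $\xi_\iota$ as a coefficient. By Weyl's inequality, the set $\{S\ge\eta\}$ has measure $O(\eta^{-C'}K^{-\sigma})$, with $C'=C'(k,r,d)$. Choose $n>C'$. Then
$$\mathbb E\,|\Pi|\,\|\lambda\|_{\ell^2}^2=O(1).\tag{4}$$

Let $\delta_1$ be the lower bound from Step 2. By (4) and Markov's inequality, we can fix all the $h$'s so that the box norm is at least $\delta_1/2$ and every entry has $|\Pi|\|\lambda\|_{\ell^2}^2=O(1/\delta_1)$.

Choose one entry, let $L$ be the rest of the list, and put $F(y,y')=\langle\Delta_{\pi_i(y-y')}f\rangle_L\in[0,1]$. Cauchy–Schwarz gives
$$\sum_{y,y'}\lambda(y)\lambda(y')F(y,y')\le|\Pi|\,\|\lambda\|_{\ell^2}^2\,\big(\mathbb E_{y,y'\in\Pi}F(y,y')\big)^{1/2}.\tag{5}$$
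So this entry can be replaced by the image under $\pi_i$ of the uniform measure on $\Pi$, and then by $\mu_{R_i^\circ}$ using Lemma 7(d). Doing this for each entry proves (i).

For (ii), Step 1 with an empty list gives $\langle g\rangle_{\rho*\rho}\ge\langle g\rangle_\rho^2$. Applying this to $g=\Delta_uf$ with $u\sim L$, we can replace $\rho_P$ by its $n$-fold convolution without changing $L$. Now use (4) and (5) with $r=0$, followed by Lemma 7(d). ∎

## 4. PET induction

Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_N$ be abelian groups. Consider the following game on finite lists of elements of $\mathcal F_N$. In a *move*, we choose a member $Q$, the *pivot*, and all members in $Q+\mathcal F_0$ are deleted. Every other member $R$ is kept, and one *child* $R'$ of it is added to the list. An opponent chooses the children subject to
$$R-Q\in\mathcal F_i\ \Longrightarrow\ R'-R\in\mathcal F_{i-1}\qquad(1\le i\le N).\tag{6}$$

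**Lemma 9.** Starting from at most $n$ members, we can empty any given coset $\mathcal C$ of $\mathcal F_i$ in $O_{i,n}(1)$ moves, all with pivots in $\mathcal C$.

*Proof.* If $Q\in\mathcal C$ and $R\notin\mathcal C$, then $R'\notin\mathcal C$. Indeed, let $j>i$ be least with $R-Q\in\mathcal F_j$. Then (6) gives $R'-Q\notin\mathcal F_{j-1}$.

For $i=0$, one move therefore suffices. For $i>0$, the same observation and (6) show that a move with pivot in $\mathcal C$ never puts a member into an empty $\mathcal F_{i-1}$-coset inside $\mathcal C$. At most $n$ of these cosets are occupied. Empty them in turn by induction on $i$. Each move at most doubles the list, so the total number of moves is bounded. ∎

In our applications the members are polynomials, $\mathcal F_0$ consists of those independent of $z$, and
$$R'=R+\partial_h(R-Q),\qquad\partial_hP(z)=P(z+h)-P(z).\tag{7}$$
Suppose each member $R$ carries a function $f_R$, and let its child carry $\overline{f_R}$. Let $\Lambda$ and $\Lambda_h$ be the quantity $\mathbb E_z|\int\prod_RT^{R(z)}f_R|$ before and after the move. For any integer $1\le H\le K$,
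$$\Lambda^2\le2^k\,\mathbb E_{h',h''\in[H]^k}\Lambda_{h'-h''}.\tag{8}$$

To see this, apply $T^{-Q(z)}$ inside the integral. The deleted members then contribute a function independent of $z$, which is all we use about them. Hence $\Lambda\le\|\mathbb E_zv_z\|_2$, where
$$v_z=\phi(z)\prod_{R\text{ kept}}T^{(R-Q)(z)}f_R$$
for suitable phases $\phi(z)$. Put $v_z=0$ outside $[K]^k$. The sum $\sum_zv_z=\sum_z\mathbb E_{h'\in[H]^k}v_{z+h'}$ has at most $(2K)^k$ nonzero terms on the right. Cauchy–Schwarz and expansion of the square give (8).

## 5. The structure of a polynomial average

**Proposition 10.** Let $P_1,\dots,P_n$ have degree at most $d$, let $|\phi|\le1$, and put
$$a=\mathbb E_z\,\phi(z)\prod_{j=1}^nT^{P_j(z)}f_j .$$
If $\|a\|_2\ge\delta$, then $\langle a\rangle_{\{\mu_{P_j}:\,j\le n\}^t}$ is large. Here $t$ and the constants depend only on $k,d,n$.

We prove a statement suited to induction. Let $G=G_1\oplus\dots\oplus G_d$ be free abelian of finite rank.

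* A nonzero element of $G_e$ is *homogeneous of weight $e$*.
* A polynomial is *graded* if it has no constant term and the coefficient of each monomial of total degree $e$ lies in $G_e$.
* A *frame* is a tuple $\mathbf w=(w_1,\dots,w_r)$ that extends to a basis of $G$ consisting of homogeneous elements. If the weights are $e_1,\dots,e_r$, put $\mu_{\mathbf w}=w_1[K^{e_1}]*\dots*w_r[K^{e_r}]$.

**Claim.** Let $P_1,\dots,P_n$ be graded polynomials in any number of variables, and let $\mathbf w$ be a frame. If $\langle a\rangle_{\mu_{\mathbf w}}\ge\delta$, then $\langle a\rangle_{\{\mu_{P_j}\}^t}$ is large. Here $t$ and the constants may depend on $G$, $\mathbf w$ and the $P_j$, but not on $K$, $\phi$, the action or the functions.

*The Claim implies Proposition 10.* Absorb the constant terms into the $f_j$. Take the free abelian group with a generator of weight $|\alpha|$ for each pair $(j,\alpha)$, $1\le|\alpha|\le d$. Let it act through the homomorphism sending this generator to the coefficient of $z^\alpha$ in $P_j$. The lifted polynomials are graded and depend only on $k,d,n$. Apply the Claim to the empty frame, for which $\langle a\rangle_{\mu_{\mathbf w}}=\|a\|_2^2$.

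*Proof of the Claim.* We use downward induction on the length of $\mathbf w$, for all graded families at once. Let $W$ be the span of $\mathbf w$, and let $W'$ be the span of the remaining vectors of a homogeneous basis.

If all coefficients of some $P_j$ lie in $W$, then $\mu_{P_j}$ is supported in a bounded dilate of the box $\mu_{\mathbf w}$. Lemma 7(b),(d) then give the Claim. This includes the base case $W=G$. So assume that every $P_j$ has a nonzero $W'$-component.

Put $a'=\mathbb E_{u\sim(\mu_{\mathbf w})}T^ua$. Then
$$\big\|T^{\sum n_iw_i}a'-a'\big\|_\infty\le2\sum_i|n_i|K^{-e_i}\tag{9}$$
and
$$\delta\le\int\overline{a'}\,a\le\mathbb E_z\Big|\int\overline{a'}\prod_jT^{P_j(z)}f_j\Big|.$$
We play the game on the list $0,P_1,\dots,P_n$, where $0$ carries $\overline{a'}$. Each move uses (7) with a new formal vector variable $h$, so all members are graded polynomials in $z$ and these variables. For $0\le i\le d$, define
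$$\mathcal F_i=\{Q:\deg_zQ^{W'}\le0,\ \deg_zQ^W\le i\},\qquad\mathcal F_{d+i}=\{Q:\deg_zQ^{W'}\le i\},$$
where superscripts denote components. Condition (6) holds.

*Step 1: make the $W'$-components linear.* For $i=2d,2d-1,\dots,d+2$ in turn, all members lie in $\mathcal F_i$, and we use Lemma 9 to empty the occupied nonzero cosets of $\mathcal F_{i-1}$. Children stay in the $\mathcal F_{i-1}$-cosets of their parents, so no new coset becomes occupied. At the end, all members lie in $\mathcal F_{d+1}$.

Throughout this step, $0$ survives and is the only member in $\mathcal F_d$. Indeed, each pivot has $\deg_zQ^{W'}\ge2$. Since $W'$ is torsion-free, the child $-\partial_hQ$ of $0$ lies outside $\mathcal F_d$. The child of any $R\notin\mathcal F_d$ also lies outside $\mathcal F_d$, because it equals $R$ at $h=0$. This also shows that some member outside $\mathcal F_d$ remains. Let $\mathbf h$ denote the variables introduced so far.

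*Step 2: remove everything outside $\mathcal F_d$.* Empty the occupied nonzero cosets of $\mathcal F_d$ in the same way. Suppose this takes $s\ge1$ moves, with new variables $m_1,\dots,m_s$. Children now stay in the $\mathcal F_d$-cosets of their parents. Hence, up to terms independent of $z$, the $W'$-component of the $j$th pivot is a nonzero graded polynomial $U_j(z,\mathbf h)$ that is homogeneous linear in $z$ and does not involve the $m$'s.

What remains are the $2^s$ members descended from $0$ during this step, including $0$ itself. By (7), they are
$$-\sum_{j=1}^s\omega_jU_j(m_j,\mathbf h)+Y_\omega(z,\mathbf h,m_1,\dots,m_s),\qquad\omega\in\{0,1\}^s.$$
Here $Y_\omega$ is graded and $W$-valued, and it vanishes when all the $m_j$ are zero.

Apply (8) with $H=K$ in Step 1 and with $H=\lceil\varepsilon K\rceil$ in Step 2, where $0<\varepsilon\leq1$. Thus $\mathbf h=\mathbf h'-\mathbf h''$ and $m_j=m_j'-m_j''$, with $|m_j|_\infty\le\varepsilon K$. The $w_i$-coordinate of $Y_\omega$ is $O(\varepsilon K^{e_i})$. By (9),
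$$\mathbb E_{\mathbf h,m_1,\dots,m_s}\Big|\int\Delta_{-U_1(m_1,\mathbf h)}\cdots\Delta_{-U_s(m_s,\mathbf h)}a'\Big|\ge c\delta^C-O(\varepsilon),$$
with constants independent of $\varepsilon$. Take $\varepsilon$ to be a small multiple of $\delta^C$.

Now use $|\int g|^2\le\langle g\rangle_\nu$ with $\nu=\rho_{U_1(\cdot,\mathbf h)}$. The resulting integrand is nonnegative, so we may extend the range of all $m_j',m_j''$ to $[K]^k$, losing a factor $\varepsilon^{2ks}$. Since $U_j$ is linear in its first argument, we find that
$$\mathbb E_{\mathbf h',\mathbf h''}\langle a'\rangle_{\rho_{U_1(\cdot,\mathbf h)},\dots,\rho_{U_s(\cdot,\mathbf h)},\rho_{U_1(\cdot,\mathbf h)}}\quad\text{is large.}$$

*Step 3: enlarge the frame.* By Proposition 8(i), $a'$ has large box norm along copies of the boxes of the nonzero polynomials $U_j(m,\mathbf h'-\mathbf h'')$. Choose a nonzero coefficient of the $j$th polynomial. Write it as $qv_j$ with $q\ge1$ and $v_j\in W'$ primitive and homogeneous, of weight $e$ say. Then $(\mathbf w,v_j)$ is a frame. By Lemma 7(b),(c),(d), we can replace the corresponding boxes successively by $(qv_j)[K^e]$, then $v_j[qK^e]$, then $v_j[K^e]$.

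Next convolve every entry with
$$w_1[\lceil\varepsilon'K^{e_1}\rceil]*\dots*w_r[\lceil\varepsilon'K^{e_r}\rceil].$$
By (9), this changes the box norm of $a'$ by $O(\varepsilon')$. The norm therefore stays large for a suitable $\varepsilon'=c'\delta^{C'}$. The displayed measure is at most $(\varepsilon')^{-r}\mu_{\mathbf w}$. By Lemma 7(c), $a'$ has large box norm along a list of measures $\mu_{(\mathbf w,v_j)}$. By convexity, so does $a$.

*Step 4: apply the induction hypothesis.* Choose one such entry and let $L$ be the rest of the list. Then $\mathbb E_{u\sim L}\langle\Delta_ua\rangle_{\mu_{(\mathbf w,v_j)}}$ is large.

Expand each of the $2^{|L|}$ factors of $\Delta_ua$ using its own variable $z_\omega$. This writes $\Delta_ua$ as an average of the same form as $a$, for the graded family $(P_i(z_\omega))_{i,\omega}$. The family does not depend on $u$, since the translations are absorbed into the functions. Its boxes are again the $\mu_{P_i}$.

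The induction hypothesis for $(\mathbf w,v_j)$ therefore replaces the chosen entry by boundedly many entries $\mu_{P_i}$, leaving $L$ unchanged. Repeat for each of the other entries from Step 3. ∎

## 6. Proof of Theorem 2

Play the game on the list $(P_i)_{i\in A}$ alone. Now $\mathcal F_i$ is the group of polynomials in $z$ of degree at most $i$, and the opponent chooses $h\in\mathbb Z^k$ in (7). The *depth* of a list is the least number of moves in which we can force it to become empty. By Lemma 9, the depth is bounded in terms of $d$ and $|A|$.

We prove the theorem by induction on the depth, for all $\ell$ at once, allowing the constants to depend on the depth. Depth zero is vacuous because $A\ne\emptyset$.

Subtracting a common polynomial from all the $P_j$ changes neither the statement nor the depth. So assume that the first pivot of an optimal strategy is $0$. Let $A'\subseteq A$ index the nonconstant polynomials. For $z\in\mathbb Z^k$ put
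$$b(z)=1_\Omega(z)\prod_{j\in B}T^{P_j(z)}f_j,\qquad g(z)=\prod_{i\in A'}T^{P_i(z)}f_i .$$
Let $\delta$ be the average on the right side of Theorem 2. For suitable phases $\phi$,
$$\|\mathbb E_z\phi(z)b(z)g(z)\|_2\ge\delta .\tag{10}$$
Call the boxes $\mu_{\pm(P_i-P_j)}$ with $i\in A$, $j\in B$ *admissible*. The boxes $\mu_{P_j}$ with $j\in B$ are admissible because the pivot is $0$. We must show that $\mathbb E_z\langle b(z)\rangle_L$ is large for a bounded admissible list $L$.

If $A'$ is empty, this follows from (10), Proposition 10 and convexity. Assume that $A'$ is nonempty.

*Step 1: use the induction hypothesis.* Squaring (10) shows that
$$\mathbb E_{|h|_\infty<K}\,\mathbb E_z\Big|\int b(z)\overline{b(z+h)}\,g(z)\overline{g(z+h)}\Big|\ge2^{-k}\delta^2.$$
For each $h$, the list $(P_i(z),P_i(z+h))_{i\in A'}$ has smaller depth. Apply the induction hypothesis with this list on one side, with $(P_j(z),P_j(z+h))_{j\in B}$ on the other, and with the set $\Omega\cap(\Omega-h)$. Replace each resulting box $\mu_S$ by $\rho_S$, and put $y=z+h$. Since $b$ vanishes outside $[K]^k$, we find that
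$$\mathbb E_{z,y}\big\langle b(z)\overline{b(y)}\big\rangle_{L(y-z)}\quad\text{is large.}\tag{11}$$
Here $L(h)$ is a bounded list of measures $\rho_{S(\cdot,h)}$, with
$$S(m,h)=P_i(m+\eta h)-P_j(m+\eta'h),\qquad i\in A',\ j\in B,\ \eta,\eta'\in\{0,1\}.$$

*Step 2: make the function independent of $z$.* By Lemma 7(a), the quantity in (11) equals $\mathbb E_z\int b(z)\,\mathbb E_y\overline{b(y)}\mathcal D_{z,y}$, where $\mathcal D_{z,y}$ is an $L(y-z)$-dual. By Cauchy–Schwarz,
$$\mathbb E_{z,y,y'}\int b(y')\overline{b(y)}\,\mathcal D_{z,y}\overline{\mathcal D_{z,y'}}$$
is large. By Lemma 7(a) again, so is
$$\mathbb E_{y,y'}\,\mathbb E_z\big\langle b(y')\overline{b(y)}\big\rangle_{L(y-z),\,L(y'-z)}.$$

*Step 3: concatenate over $z$.* For fixed $y,y'$, apply Proposition 8(i) with parameter $z$. The resulting entries are $\mu_{R^\circ}$, where $R(m,z)$ is $S(m,y-z)$ or $S(m,y'-z)$.

Consider the first case; the second is identical. Write $R^\circ=\sum r_{\alpha\gamma}m^\alpha z^\gamma$. Since $R(m,y)=(P_i-P_j)(m)$, the coefficient of $m^\alpha$ in $P_i-P_j$ is $\sum_\gamma y^\gamma r_{\alpha\gamma}$ for every $\alpha\ne0$. As $y\in[K]^k$, the measure $\mu_{P_i-P_j}$ is supported on
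$$\Big\{\sum n_{\alpha\gamma}r_{\alpha\gamma}:|n_{\alpha\gamma}|\le K^{|\alpha|+|\gamma|}\Big\}.$$
By Lemma 7(d), we can replace $\mu_{R^\circ}$ by $\mu_{P_i-P_j}$. This gives a bounded admissible list $L$, independent of $y,y'$, for which
$$\mathbb E_{y,y'}\big\langle b(y')\overline{b(y)}\big\rangle_L=\mathbb E_{u\sim L}\big\|\mathbb E_y\Delta_ub(y)\big\|_2^2$$
is large.

*Step 4: return to $b$.* We have $\Delta_ub(y)=1_\Omega(y)\prod_{j\in B}T^{P_j(y)}\Delta_uf_j$. Apply Proposition 10 for each $u$. With $L'=\{\mu_{P_j}:j\in B\}^t$, the left side of
$$\mathbb E_{u\sim L}\big\langle\mathbb E_y\Delta_ub(y)\big\rangle_{L'}\le\mathbb E_y\langle b(y)\rangle_{L,L'}$$
is large. The inequality holds by convexity, and $(L,L')$ is admissible. ∎

## 7. Proof of Theorem 1

We may assume that $P_0=0$. Put $\delta=\Lambda$.

*Step 1: one copy of $\rho_{P_i}$ suffices for $f_i$.* Fix $1\leq i\le\ell$. Apply Theorem 2 with $B=\{0,i\}$ and $\Omega=[K]^k$, and replace each box $\mu_S$ by $\rho_S$. We obtain a bounded list $M_i$, independent of the functions, with entries $\rho_S$ where
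$$S\in\{P_j,\ P_j-P_i\ :\ 1\le j\le\ell,\ j\ne i\}.\tag{12}$$
For this list,
$$\mathbb E_z\big\langle f_0\,T^{P_i(z)}f_i\big\rangle_{M_i}=\mathbb E_{u\sim M_i}\int\Delta_uf_0\cdot T^{\rho_{P_i}}\Delta_uf_i$$
is large. By Cauchy–Schwarz, for all choices of the functions,
$$\langle f_i\rangle_{M_i,\rho_{P_i}}\ge c\Lambda^C.\tag{13}$$

*Step 2: replace $f_1,\dots,f_\ell$ by duals.* Fix phases $\phi(z)$ for which the multilinear form
$$\Lambda_\phi(f_0,\dots,f_\ell)=\mathbb E_z\phi(z)\int\prod_jT^{P_j(z)}f_j$$
equals $\delta$. As a function of its $i$th argument $g$, this form is $\int gF$, where $|F|\le1$ and $\|F\|_2$ is large. The form is therefore large at $g=\overline F$, and (13) shows that $\langle F\rangle_{M_i,\rho_{P_i}}$ is large. By Lemma 7(a), the form is large when $g$ is a suitable $(M_i,\rho_{P_i})$-dual $\mathcal D_i$.

Do this for $i=1,\dots,\ell$ in turn. We conclude that $\Lambda_\phi(f_0,\mathcal D_1,\dots,\mathcal D_\ell)$ is large.

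*Step 3: apply Theorem 2 to the new configuration.* Separate the vertices of the cube defining $\mathcal D_i$ according to their last coordinate. This gives
$$\mathcal D_i=\mathbb E_{u_i\sim M_i}\ \mathcal D_{i,u_i}\prod_{\omega\in\{0,1\}^{|M_i|}\setminus\{0\}}T^{\omega\cdot u_i}g_{i,\omega},$$
where $\mathcal D_{i,u_i}$ is a dual for the one-entry list $(\rho_{P_i})$. Put $J=(\rho_{P_1},\dots,\rho_{P_\ell})$. For fixed $z,u_1,\dots,u_\ell$, the product $\prod_iT^{P_i(z)}\mathcal D_{i,u_i}$ is a $J$-dual. By Lemma 7(a),
$$\mathbb E_{z,u_1,\dots,u_\ell}\Big\langle f_0\prod_i\prod_{\omega\ne0}T^{P_i(z)+\omega\cdot u_i}g_{i,\omega}\Big\rangle_J\quad\text{is large.}\tag{14}$$

Write each coordinate of each $u_i$ as $S(m)-S(m')$, with its own variables $m,m'\in[K]^k$. Then $Q_{i,\omega}=P_i(z)+\omega\cdot u_i$ is a polynomial of degree at most $d$ in a bounded tuple of variables $\mathbf z$. The quantity in (14) equals
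$$\mathbb E_{v\sim J}\,\mathbb E_{\mathbf z}\int\Delta_vf_0\prod_i\prod_{\omega\ne0}T^{Q_{i,\omega}(\mathbf z)}\Delta_vg_{i,\omega}.$$
For each $v$, apply Theorem 2 with $B$ consisting only of the index of $\Delta_vf_0$. It follows that
$$\langle f_0\rangle_{J,\ \{\mu_{Q_{i,\omega}}\}^t}\quad\text{is large.}$$

Since $\omega\ne0$, the box $\mu_{Q_{i,\omega}}$ has a convolution factor $\mu_{P_i}*\mu_S$, with $S=P_j$ or $S=P_j-P_i$ as in (12). In either case, Lemma 7(b), followed by Lemma 7(d) with $\kappa=2$, replaces it by $\mu_i*\mu_j$.

Finally, Proposition 8(ii) replaces each entry $\rho_{P_i}$ of $J$ by a single copy of $\mu_i$. Equalizing the multiplicities of the $\mu_i*\mu_j$ completes the proof. ∎

## 8. Corollaries and sharpness

**Proof of Corollary 3.** Regard the functions as defined on $(\mathbb Z/MN\mathbb Z)^D$, where $M$ is a sufficiently large integer depending on $k,d,\ell,\kappa$. All shifts in the hypotheses and conclusions have size $O_{k,d,\ell}(\kappa N)$, so there is no wrap-around. Each integral is then $M^{-D}$ times the corresponding normalized sum. Apply Theorems 1 and 2. ∎

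**Proof of Corollary 4.** Apply Theorem 2 with $B=\{i\}$. For $j\ne0,i$, write $p_i=\sum a_nz^n$ and $p_j=\sum b_nz^n$. The coefficients of $P_i-P_j$ are $\beta_n=a_nv_i-b_nv_j$.

Let $n>m\ge e$ be the two degrees that occur in the span of $p_i$ and $p_j$. Then $q=a_nb_m-a_mb_n$ is nonzero, and
$$qv_i=b_m\beta_n-b_n\beta_m.$$
For $j=0$, let $q$ be the leading coefficient of $p_i$. In both cases, Lemma 7(d) replaces $\mu_{P_i-P_j}$ by $(|q|v_i)[K^e]$. Parts (c) and (d) then replace this by $v_i[|q|K^e]$ and by $v_i[K^e]$. The coefficients of the $p_j$ affect only the constant factor. ∎

**Proof of Corollary 5.** Let $s$ be the length of the list. The $2^s$th power of Host's seminorm is an iterated limit of quantities $\langle f_0\rangle_{\nu_1,\dots,\nu_s}$, with the $\nu_i$ uniform on Følner sets in the listed groups. Fix such measures with $\langle f_0\rangle_{\nu_1,\dots,\nu_s}<\varepsilon$.

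As $K\to\infty$, convolving the $i$th box in Theorem 1 with $\nu_i$ changes it by $o(1)$ in total variation. By Lemma 7(b), the box norm in Theorem 1 is at most $\varepsilon+o(1)$. Hence $\Lambda^C\le C\varepsilon+o(1)$, uniformly in the other functions. ∎

**Proof of Proposition 6.** (i) Attach to each point of $G$ a uniform random sign and a uniform label in $[0,1]$, all independent. Let $G$ act by shifts. Let $f_0$ be the sign at the point of $S$ with the least label. Then
$$\int f_0\,T^gf_0=\frac{|S\cap(g+S)|}{|S\cup(g+S)|}.$$
Let $S_+\subseteq S$ be the set obtained by requiring all $n_\alpha\ge0$, and let $r$ be the number of nonconstant monomials. Then $|S|\le2^r|S_+|$, and $S_+\subseteq S\cap(g+S)$ for every $g\in S_+$. Take $f_j=T^{P_0(0)-P_j(0)}f_0$ and all other functions equal to $1$. This gives $\Lambda\ge2^{-r-1}$.

If $\omega\cdot u\notin S+S$ for every $\omega\ne0$, then $f_0$ is independent of the other factors of $\Delta_uf_0$, so $\int\Delta_uf_0=0$. If $\omega_i=1$, the event $\omega\cdot u\in S+S$ has probability at most $\sup_g\nu_i(g+S+S)$. A union bound proves (i).

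(ii) We may assume $d\geq2$. Let $p>d$ be prime, let $G=\mathbb F_p^d$ act on itself, and put $K=p$. Take $P_0=0$, $P_1(z)=(z,z^2,\dots,z^d)$ and $P_2(z)=P_1(-z)$. Every box in Theorem 1 is uniform on $G$, so the norm there is $U^{t+2}(G)$.

Work in $\mathbb F_p[\tau]/(\tau^{d+1})$, and let $\psi(x)$ be the coefficient of $\tau^d$ in $\exp(-\sum_{i\le d}x_i\tau^i/i)$. Since $\exp(-\sum_{i\le d}z^i\tau^i/i)=1-z\tau$, we have
$$\psi(x+P_1(z))+\psi(x+P_2(z))=2\psi(x).$$
Thus $f_1=f_2=e^{2\pi i\psi/p}$ and $f_0=e^{-4\pi i\psi/p}$ give $\Lambda=1$.

The polynomial $\psi$ has degree $d$, with top homogeneous part $(-x_1)^d/d!$. Its $(d-1)$-fold difference is a nonconstant affine function unless one of the increments has first coordinate zero. Hence $\|f_0\|_{U^d(G)}^{2^d}\le(d-1)/p$. Letting $p\to\infty$ and using monotonicity, we see that Theorem 1 requires $t+2>d$. ∎
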